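\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}

\title[A weighted Jacobi inequality]{A weighted Jacobi inequality and the two-dimensional Lagrangian mean curvature equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the interior Hessian estimate of Bhattacharya, Shankar, and Wall for the two-dimensional Lagrangian mean curvature equation with sign-changing phase. It rests on a weighted Jacobi inequality that holds for every value of the phase. The resulting bound is explicit, and the gradient of the phase is no longer required to vanish on its zero set.
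\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Lagrangian mean curvature equation in the plane,
\begin{equation}\label{eq}
\arctan\lambda_1+\arctan\lambda_2=\Theta(x),
\end{equation}
in which $\lambda_1,\lambda_2$ denote the eigenvalues of $D^2u$. The gradient graph $(x,Du(x))$ is a Lagrangian surface in $\mathbb C^2$ with metric $g=I+(D^2u)^2$. By Harvey-Lawson \cite{HL}, its mean curvature vector is $J\nabla_g\Theta$, with $J$ the complex structure. A constant phase $\Theta$ gives the special Lagrangian equation.

Bhattacharya-Shankar-Wall \cite[Theorem 1.1]{BSW} bounded $|D^2u(0)|$ in terms of $\|u\|_{C^1(B_R)}$, $\|\Theta\|_{C^2(B_R)}$, and $R$ for smooth solutions on $B_R$, provided that $D\Theta=0$ on $\{\Theta=0\}$. We prove their theorem in the following stronger form.

\begin{theorem}\label{main}
Let $u\in C^4(B_R)$ solve \eqref{eq} on $B_R=B_R(0)\subset\mathbb R^2$, with $-\pi<\Theta<\pi$. Suppose that $|Du|\le M$, $|D\Theta|\le K_1$, and $|D^2\Theta|\le K_2$ on $B_R$. Then
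\begin{equation}\label{estimate}
|D^2u(0)|\le\exp\Big[C\Big(1+\frac{M^2}{R^2}+M^4K_1^4+M^2K_2\Big)\Big],
\end{equation}
where $C$ is an absolute constant.
\end{theorem}

\begin{remark}
Nothing is assumed about the zero set of $\Theta$, so the phase may cross zero transversally. For constant $\Theta$, \eqref{estimate} is the phase-independent estimate of Warren-Yuan \cite[Theorem 1.1]{WY}. The separate gradient estimate in \cite{BSW} is neither used nor reproved here.
\end{remark}

In dimension $n$, the phase is called critical if $|\Theta|=(n-2)\pi/2$ and supercritical if $|\Theta|$ is larger. For constant phases in this range, Hessian estimates in two dimensions go back to Heinz \cite{Heinz} and Warren-Yuan \cite{WY}. In general dimensions they are due to Wang-Yuan \cite{WaY}, and Shankar \cite{Sh} found a doubling proof. Variable $C^{1,1}$ phases were studied by Bhattacharya \cite{B1,B2} and Lu \cite{Lu}, and Lipschitz supercritical phases by Zhou \cite{Zhou}. Ding \cite{Ding} used geometric measure theory to treat Lipschitz phases $\Theta\ge(n-2)\pi/2$. Chen-Zhou-Zhu \cite{CZZ} recently obtained the matching gradient estimate for $n\ge3$. None of these results lets a two-dimensional phase change sign.

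The obstacle at $\Theta=0$ is that $b=\log\sqrt{\det g}$ satisfies no Jacobi inequality $\Delta_gb\ge c|\nabla_gb|^2-C$ with a uniform $c>0$, even for harmonic $u$. Near the critical phase, \cite{WY} and \cite{BSW} take $c$ proportional to $\sin|\Theta|$. In \cite{BSW} this comes with an error $|D\Theta|^2/\sin|\Theta|$, which is controlled by the hypothesis on $\{\Theta=0\}$. The proof there continues with a doubling inequality, an Alexandrov-type theorem, a version of Savin's small perturbation theorem, and a compactness argument.

Our observation is that the coefficient should be read from the Hessian instead of the phase. With $\omega^2$ the largest eigenvalue of $g^{-1}$, we show that
\[
\Delta_gb\ge\tfrac14\,\omega^2|\nabla_gb|^2-|D\Theta|^2-|D^2\Theta|.
\]
The weight $\omega$ may be arbitrarily small. This costs nothing, because the same factor is gained when intrinsic and Euclidean gradients are compared; see \eqref{compare}. One integration by parts therefore bounds $\int|Db|\,dx$ by the volume of the graph. In the plane, this integral bound and the maximum principle give a pointwise bound on $b$.

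The scheme of bounding $b$ by $\int(b+|Db|)\,dx$, and then by the volume, belongs to Warren-Yuan \cite{WY}. Their integral estimate deteriorates as $\Theta\to0$, and they supplement it with a rotation to a harmonic function. Bhattacharya \cite{B2} adapted the scheme to variable supercritical phases, for which $b$ must be modified before the maximum principle applies. The formula for $\Delta_gb$ and the volume bound below appear in \cite{BSW}, and we give short proofs of both. What is new is the weighted inequality, which makes the scheme work for all phases at once. We use no results beyond calculus and the classical weak maximum principle.

\subsection*{Organization}
Section \ref{sec_prel} fixes notation and derives the basic identities. Section \ref{sec_jac} contains the weighted Jacobi inequality, and Section \ref{sec_vol} the volume bound. They are combined in Section \ref{sec_main} to prove Theorem \ref{main}.

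\section{Preliminaries}\label{sec_prel}

Throughout, $u$ is a $C^4$ solution of \eqref{eq}, $i=\sqrt{-1}$, and $C$ denotes an absolute constant. Subscripts on $u,b,\Theta,f,\psi$ are partial derivatives, indices run over $\{1,2\}$, and matrices carry the operator norm. Put
\[
V=\sqrt{\det g},\qquad b=\log V,\qquad \omega=\big(1+\min\{\lambda_1^2,\lambda_2^2\}\big)^{-1/2}.
\]
Then $0\le b\le V$ and $|D^2u|\le V$. With $(g^{jk})=g^{-1}$, we write
\[
dv_g=V\,dx,\qquad |\nabla_gf|^2=\sum_{j,k}g^{jk}f_jf_k,\qquad
\Delta_gf=\frac1V\sum_{j,k}\partial_j\big(Vg^{jk}f_k\big).
\]
The eigenvalues of $g^{-1}$ are $\omega^2\ge(\omega V)^{-2}$. Hence, for every $C^1$ function $f$,
\begin{equation}\label{compare}
|\nabla_gf|\le\omega|Df|\qquad\text{and}\qquad |Df|\le\omega V|\nabla_gf|.
\end{equation}

Equation \eqref{eq} gives
\begin{equation}\label{polar}
Ve^{i\Theta}=\det(I+iD^2u)=1-\det D^2u+i\Delta u,
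\end{equation}
and logarithmic differentiation yields
\begin{equation}\label{logder}
b_k+i\Theta_k=i\tr\big[(I+iD^2u)^{-1}D^2u_k\big].
\end{equation}
For a computation at a given point $x_0$, we rotate the coordinates so that $D^2u(x_0)$ is diagonal with entries $\lambda_1,\lambda_2$. At $x_0$ we then have $g^{kk}=(1+\lambda_k^2)^{-1}$, and \eqref{logder} becomes
\begin{equation}\label{first}
\Theta_k=\sum_jg^{jj}u_{jjk},\qquad b_k=\sum_jg^{jj}\lambda_ju_{jjk}.
\end{equation}

Finally, consider the matrix $N=V(I+iD^2u)^{-1}$, whose real part is $Vg^{-1}$. By \eqref{polar}, $N=e^{-i\Theta}\cof(I+iD^2u)$. The cofactor matrix is divergence free, so $\sum_j\partial_jN^{jk}=-i\sum_j\Theta_jN^{jk}$. The real part of this identity at $x_0$ is $\sum_j\partial_j(Vg^{jk})=-Vg^{kk}\lambda_k\Theta_k$. Thus, at $x_0$,
\begin{equation}\label{LB}
\Delta_gf=\sum_kg^{kk}\big(f_{kk}-\lambda_k\Theta_kf_k\big).
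\end{equation}

\section{A weighted Jacobi inequality}\label{sec_jac}

We begin with the formula for $\Delta_gb$. For constant phase it is found in \cite[Lemma 2.1]{Y} and \cite{WY}, and for variable phase in the proof of \cite[Proposition 3.1]{BSW}.

\begin{lemma}\label{formula}
Suppose that $D^2u(x_0)$ is diagonal. Set $\sigma=\lambda_1+\lambda_2$, $a_1=g^{22}u_{122}$, and $a_2=g^{11}u_{112}$. Then, at $x_0$,
\begin{align}
b_k&=\lambda_k\Theta_k+(\sigma-2\lambda_k)a_k,\label{gradb}\\
\Delta_gb&=\sum_kg^{kk}\Big[(4+\sigma^2)a_k^2-(2+\sigma\lambda_k)a_k\Theta_k+\Theta_k^2+\lambda_k\Theta_{kk}\Big].\label{lapb}
\end{align}
\end{lemma}

\begin{proof}
The first equation in \eqref{first} says that $g^{kk}u_{kkk}=\Theta_k-a_k$. Inserting this in the second gives \eqref{gradb}.

Differentiate \eqref{logder} in $x_k$ and evaluate at $x_0$:
\[
b_{kk}+i\Theta_{kk}=i\sum_j\frac{u_{jjkk}}{1+i\lambda_j}+\sum_{j,l}\frac{u_{jkl}^2}{(1+i\lambda_j)(1+i\lambda_l)}.
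\]
Now divide by $1-i\lambda_k$, sum over $k$, and take real parts. The fourth derivatives drop out, since exchanging $j$ and $k$ shows that
\[
\sum_{j,k}\frac{u_{jjkk}}{(1+i\lambda_j)(1-i\lambda_k)}
\]
is real. Using the symmetry of $u_{jkl}$, we are left with
\begin{align*}
\sum_kg^{kk}(b_{kk}-\lambda_k\Theta_{kk})
&=\sum_{j,k,l}(1+\lambda_j\lambda_k+\lambda_k\lambda_l-\lambda_j\lambda_l)\,g^{jj}g^{kk}g^{ll}u_{jkl}^2\\
&=\sum_{j,k,l}(1+\lambda_j\lambda_k)\,g^{jj}g^{kk}g^{ll}u_{jkl}^2.
\end{align*}
The terms containing $u_{111}$ or $u_{122}$ add up to
\[
(\Theta_1-a_1)^2+(3+2\lambda_1\lambda_2+\lambda_2^2)g^{11}a_1^2
=(4+\sigma^2)g^{11}a_1^2-2a_1\Theta_1+\Theta_1^2.
\]
The remaining terms give the same expression with the index $2$. By \eqref{LB},
\[
\Delta_gb=\sum_k\Big[(4+\sigma^2)g^{kk}a_k^2-2a_k\Theta_k+\Theta_k^2+g^{kk}\lambda_k(\Theta_{kk}-\Theta_kb_k)\Big],
\]
and substituting \eqref{gradb} for $b_k$ gives \eqref{lapb}.
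\end{proof}

\begin{proposition}\label{jacobi}
Every $C^4$ solution of \eqref{eq} satisfies
\begin{equation}\label{WJ}
\Delta_gb\ge\tfrac14\,\omega^2|\nabla_gb|^2-|D\Theta|^2-|D^2\Theta|.
\end{equation}
\end{proposition}

\begin{proof}
Both sides are invariant under rotations, so we work at a point where $D^2u$ is diagonal. Define $E\ge0$ by $E^2=(4+\sigma^2)\sum_kg^{kk}a_k^2$. The coefficients in Lemma \ref{formula} are related by the identity
\begin{equation}\label{squares}
(2+\sigma\lambda_k)^2+(\sigma-2\lambda_k)^2=(4+\sigma^2)(1+\lambda_k^2),\qquad k=1,2.
\end{equation}

First, \eqref{squares} gives $\sqrt{g^{kk}}\,|2+\sigma\lambda_k|\le\sqrt{4+\sigma^2}$. We apply the Cauchy-Schwarz inequality to the mixed term in \eqref{lapb} and use $g^{kk}|\lambda_k|\le\frac12$ in the last term. This gives
\begin{equation}\label{lower}
\Delta_gb\ge E^2-E|D\Theta|-|D^2\Theta|\ge\tfrac12E^2-\tfrac12|D\Theta|^2-|D^2\Theta|.
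\end{equation}

Second, $|\sigma-2\lambda_k|=|\lambda_1-\lambda_2|$ for both values of $k$. Choosing in \eqref{squares} the index with the smaller $\lambda_k^2$, we get $\omega|\lambda_1-\lambda_2|\le\sqrt{4+\sigma^2}$. By \eqref{gradb} and the triangle inequality,
\[
\omega|\nabla_gb|\le\omega\Big(\sum_kg^{kk}\lambda_k^2\Theta_k^2\Big)^{1/2}+\omega|\lambda_1-\lambda_2|\Big(\sum_kg^{kk}a_k^2\Big)^{1/2}\le|D\Theta|+E.
\]
Hence $\frac12E^2\ge\frac14\omega^2|\nabla_gb|^2-\frac12|D\Theta|^2$, and \eqref{WJ} follows from \eqref{lower}.
\end{proof}

\section{A volume bound}\label{sec_vol}

The next estimate is a normalized form of \cite[Lemma 5.2]{BSW}. We use the same integrations by parts, but do not need to partition the range of the phase.

\begin{lemma}\label{volume}
Let $u\in C^4(B_3)$ solve \eqref{eq} with $|Du|\le m$, $|D\Theta|\le1$, and $|D^2\Theta|\le1$. Then
\[
\int_{B_2}V\,dx\le C(1+m^2).
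\]
\end{lemma}

\begin{proof}
By \eqref{polar}, $V=\cos\Theta\,(1-\det D^2u)+\sin\Theta\,\Delta u$. Direct differentiation shows that
\[
\det D^2u=\partial_1\partial_2(u_1u_2)-\tfrac12\partial_1^2(u_2^2)-\tfrac12\partial_2^2(u_1^2).
\]
Fix a nonnegative $\chi\in C_c^\infty(B_3)$ equal to $1$ on $B_2$, and let $\psi=\chi\cos\Theta$. Integration by parts gives
\[
\int\chi V\,dx=\int\Big[\psi-\psi_{12}u_1u_2+\tfrac12\psi_{11}u_2^2+\tfrac12\psi_{22}u_1^2-D(\chi\sin\Theta)\cdot Du\Big]dx.
\]
The integrand on the right is supported in $B_3$ and is at most $C(1+m^2)$.
\end{proof}

\section{Proof of the main theorem}\label{sec_main}

\begin{proof}[Proof of Theorem \ref{main}]
We rescale, bound $b(0)$ by an integral, and then estimate that integral.

\medskip
\noindent\textbf{Step 1. Scaling.}
Set
\[
A=1+MK_1,\qquad \frac1\rho=\frac3R+AK_1+\sqrt{K_2},\qquad m=\frac M\rho.
\]
Replace $u(x)$ by $\rho^{-2}u(\rho x)$ and $\Theta(x)$ by $\Theta(\rho x)$. This preserves \eqref{eq} and $D^2u(0)$. The new functions are defined on $B_3$, where
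\begin{equation}\label{normal}
|Du|\le m,\qquad |D\Theta|\le\frac1A\le1,\qquad |D^2\Theta|\le1,\qquad |Du|\,|D\Theta|\le A-1.
\end{equation}
Here $m=3M/R+MK_1+M^2K_1^2+M\sqrt{K_2}$, and in particular $A\le1+m$. Since $|D^2u|\le e^b$, estimate \eqref{estimate} will follow from
\begin{equation}\label{goal}
b(0)\le C(1+m^2).
\end{equation}
Write $P=\omega|\nabla_gb|$. Proposition \ref{jacobi} and \eqref{normal} give
\begin{equation}\label{WJnormal}
\Delta_gb\ge\tfrac14P^2-2\qquad\text{in }B_3.
\end{equation}

\medskip
\noindent\textbf{Step 2. From a point to an integral.}
At a point where $D^2u$ is diagonal, \eqref{LB} and \eqref{first} give
\[
\Delta_g|x|^2=2\sum_kg^{kk}(1-\lambda_kx_k\Theta_k),\qquad
\Delta_g|Du|^2=2\sum_kg^{kk}(\lambda_k^2+u_k\Theta_k).
\]
In $B_1$ we have $A|x_k\Theta_k|\le1$ and $A+u_k\Theta_k\ge1$ by \eqref{normal}. Therefore
\[
\Delta_g\big(A|x|^2+|Du|^2\big)\ge2\sum_kg^{kk}\big(1+\lambda_k^2-|\lambda_k|\big)\ge2.
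\]
By rotation invariance, the lower bound $2$ holds throughout $B_1$. In view of \eqref{WJnormal}, the function $b+A|x|^2+|Du|^2$ is $\Delta_g$-subharmonic there. The weak maximum principle yields
\[
b(0)\le A+m^2+\max_{\partial B_r}b\qquad\text{for }0<r\le1.
\]
On a circle, the maximum of a function is at most its mean plus its total variation. Since $b\ge0$, this gives
\[
\max_{\partial B_r}b\le\int_{\partial B_r}(b+|Db|)\,ds\qquad\text{for }\tfrac12\le r\le1.
\]
We average over these $r$ and use $b\le V$ together with $|Db|\le PV$, which is the second inequality in \eqref{compare}. The result is
\begin{equation}\label{point}
b(0)\le A+m^2+2\int_{B_1}(1+P)\,dv_g.
\end{equation}

\medskip
\noindent\textbf{Step 3. The integral estimate.}
Fix a nonnegative $\eta\in C_c^\infty(B_2)$ equal to $1$ on $B_1$. The first inequality in \eqref{compare} gives $|\nabla_g\eta|\,|\nabla_gb|\le|D\eta|P$. Multiplying \eqref{WJnormal} by $\eta^2$ and integrating by parts, we find
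\begin{align*}
\int\eta^2\big(\tfrac14P^2-2\big)\,dv_g
&\le-2\int\eta\,\langle\nabla_g\eta,\nabla_gb\rangle_g\,dv_g
\le2\int\eta|D\eta|P\,dv_g\\
&\le\frac18\int\eta^2P^2\,dv_g+8\int|D\eta|^2\,dv_g.
\end{align*}
Thus $\int_{B_1}P^2\,dv_g\le C\int_{B_2}V\,dx$. Since $P\le1+P^2$, inequality \eqref{point} and Lemma \ref{volume} give
\[
b(0)\le A+m^2+C\int_{B_2}V\,dx\le C(1+m^2).
\]
This is \eqref{goal}.
\end{proof}

\end{document}
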